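\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\II}{\mathrm{II}}
\newcommand{\w}{\wedge}
\DeclarePairedDelimiter{\Span}{\langle}{\rangle}

\begin{document}

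\title{Harmonic $\SO(4)$-structures on parallelisable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed parallelisable $7$-manifold carries a smooth harmonic $\SO(4)$-structure if and only if its third Betti number is non-zero, and we determine the possible cohomology classes of the defining forms. In particular, these structures exist on every $7$-dimensional nilmanifold, on $S^3\times S^4$, and on manifolds with any finitely presented fundamental group. The symbol of the equations is nowhere surjective, and the proof uses the intrinsic torsion to compensate for this.
\end{abstract}

\maketitle

\section{Introduction}

For an $\Sp(n)\Sp(1)$-structure with $n\geqslant3$, closedness of the fundamental $4$-form $\Omega$ is equivalent to the quaternionic K\"ahler condition \cite{Sw}. In dimension $8$ it is weaker, and structures with $d\Omega=0$ are called \emph{harmonic} \cite{Wi}. The first compact non-parallel example is due to Salamon \cite{Sa}.

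Conti and Madsen \cite{CM} isolated the $7$-dimensional geometry behind that example. An $\SO(4)$-structure on a $7$-manifold $N$ is a pair $(\alpha,\beta)$ which is pointwise linearly equivalent to
\begin{equation}\label{eq:forms}
\begin{split}
\alpha_0&=\omega_1\w w^1+\omega_2\w w^2+\omega_3\w w^3-3w^{123},\\
\beta_0&=-\omega_1\w w^{23}-\omega_2\w w^{31}-\omega_3\w w^{12}-3e^{1234},
\end{split}
\end{equation}
where $\omega_1=e^{12}-e^{34}$, $\omega_2=e^{13}-e^{42}$ and $\omega_3=e^{14}-e^{23}$. It determines a Riemannian metric with $\beta=*\alpha$, and it is \emph{harmonic} if $d\alpha=0=d\beta$. In that case $\Omega=\alpha\w dt+\beta$ is a harmonic $\Sp(2)\Sp(1)$-structure on the Riemannian product $S^1\times N$.

It is observed in \cite{CM} that a closed manifold with a harmonic $\SO(4)$-structure is spin and has $b_3\neq0$. Invariant examples are constructed there on eleven nilmanifolds and on a solvmanifold, and the classification on nilmanifolds is left open. Later work in dimension $8$ includes the simply connected examples of \cite{CMS} and a rigidity theorem for Einstein metrics \cite{Fo}. In dimension $7$, as far as we know, all compact examples to date are locally homogeneous or torsion-free. We show that on parallelisable manifolds the Betti number is the only obstruction.

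\begin{theorem}\label{thm:main}
Let $N$ be a closed, connected, parallelisable $7$-manifold, and let $a\in H^3(N;\bR)$ and $b\in H^4(N;\bR)$. There is a smooth harmonic $\SO(4)$-structure on $N$ with $[\alpha]=a$ and $[\beta]=b$ if and only if $a\cup b\neq0$. It can be chosen with nowhere vanishing intrinsic torsion.

In particular, $N$ admits a harmonic $\SO(4)$-structure if and only if $b_3(N)\neq0$.
\end{theorem}

\begin{corollary}\label{cor:main}
Harmonic $\SO(4)$-structures exist on every compact $7$-dimensional nilmanifold, on every connected sum of copies of $S^3\times S^4$, and on closed $7$-manifolds with any given finitely presented fundamental group. In each case, $S^1\times N$ has a non-parallel harmonic $\Sp(2)\Sp(1)$-structure whose metric is a product.
\end{corollary}

The structures we obtain on nilmanifolds need not be invariant, so the corresponding question for nilpotent Lie algebras is not addressed. Nor do we know whether ``parallelisable'' can be weakened to ``spin''.

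The closest precedents for Theorem \ref{thm:main} are the $h$-principles for closed stable forms of Crowley and Nordstr\"om \cite{CN} and Mayther \cite{Ma}. They concern open orbits, whereas the orbit of $(\alpha_0,\beta_0)$ has codimension $27$. There is a further difficulty, which is absent for $\Sp(2)\Sp(1)$. The restriction of $\Omega$ to a hyperplane is stable (cf.\ \cite{CMS}), but the restriction of $(\alpha,\beta)$ to a hyperplane always satisfies an algebraic constraint. Thus the linearised equation has non-surjective symbol in every direction.

We analyse this symbol in section \ref{sec:symbol}. In section \ref{sec:model} we find an explicit periodic solution whose torsion makes up for the missing directions. In section \ref{sec:exact} we prove that any closed pair which looks like this solution near every point can be corrected to a smooth harmonic structure. The correction combines Nash's oscillations and smoothing \cite{N1,N2}, K\"all\'en's repeated adjustment of amplitudes \cite{Ka}, and Gromov's algebraic inversion of underdetermined operators \cite[\S2.3.8]{Gr}. Finally, section \ref{sec:convex} produces the required closed pairs by convex integration.

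\section{Restriction to hyperplanes}\label{sec:symbol}

Write $\Lambda^k=\Lambda^k(\bR^7)^*$, $\cV=\Lambda^3\oplus\Lambda^4$ and $\cU=\Lambda^2\oplus\Lambda^3$. Elements of $\cV$, and sections of the corresponding bundle, will be called \emph{pairs}. We often omit the sign $\w$. Let $\cO\subset\cV$ be the $\GL(7,\bR)$-orbit of $F_0=(\alpha_0,\beta_0)$. Denote its normal space at $F_0$ by $\cN$, the projection by $\pi\colon\cV\to\cN$, and the second fundamental form by $\II$. The same notation is used at other points of $\cO$, in an adapted coframe.

We recall from \cite[\S2]{CM} that $\alpha_0$ has an open orbit and stabiliser $\mathrm G_2^*$, and that $\mathfrak g_2^*\cdot\beta_0$ is the irreducible $8$-dimensional summand of $\Lambda^4$. So $\cN\cong\Lambda^4/\mathfrak g_2^*\cdot\beta_0$, and as $\SO(4)$-modules
\[
\cN=\cN_0\oplus\cY,\qquad \cN_0\cong2\bR\oplus2\bR^4\oplus S^2_0\bR^3\oplus(\Lambda^2_+\otimes\bR^3),\qquad\cY\cong\bR^3 .
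\]
We shall alter closed pairs by exact ones. The relevant symbol is therefore
\[
\sigma_\xi\colon\cU\to\cN,\qquad\sigma_\xi(\eta)=\pi(\xi\w\eta).
\]

Put $x=e^1$, $y=e^4$, $z=w^3$, $W=\Span{e^2,e^3,w^1,w^2}$ and
\[
P=e^2w^1+e^3w^2,\quad Q=e^3w^1-e^2w^2,\quad X=e^{23},\quad Y=w^{12}.
\]
Then \eqref{eq:forms} reads
\begin{equation}\label{eq:split}
\begin{split}
\alpha_0&=xP+yQ-z(X+3Y)+xyz,\\
\beta_0&=-yzP-zxQ-xy(3X+Y)+XY.
\end{split}
\end{equation}
Every unit covector is $\SO(4)$-conjugate to $\xi=cy+sz$ with $c,s\geqslant0$. Let $S^1\subset\SO(4)$ be the circle fixing $x,y,z$, and let $\iota$ be its element of order two; it acts by $-1$ on $W$. Under this circle $\Lambda^2W=\Span{P,Q,X,Y}\oplus\Sigma$, where the first summand is trivial and $\Sigma$ is a plane of weight two.

An $\iota$-invariant pair $(\alpha,\beta)$ near $F_0$ defines a scalar product on $\Lambda^2W$ by $u\w u'=2\Span{u,u'}\beta_W$, where $\beta_W$ is the component of $\beta$ in $\Lambda^4W$. For $\xi\in\Span{x,y,z}$, its restriction to $\ker\xi$ has the form
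\[
(t^1u_1+t^2u_2,\ t^1t^2Z+\beta_W),\qquad u_1,u_2,Z\in\Lambda^2W,
\]
with $t^i\in\Span{x,y,z}$ normalised by $\xi\w t^1t^2=xyz$. Writing $\Delta$ for the Gram determinant, we define
\begin{equation}\label{eq:C}
C_\xi=4\Delta(u_1,u_2,Z)-3\bigl(\Span{Z,Z}-\Delta(u_1,u_2)\bigr)^2 .
\end{equation}
For $F_0$ and $\xi=cy+sz$, use the basis $\partial_x$, $s\partial_y-c\partial_z$. Then $u_1=P$, $u_2=sQ+c(X+3Y)$ and $Z=-cQ-s(3X+Y)$. The non-zero products are
\begin{equation}\label{eq:gram}
\begin{gathered}
\Span{u_1,u_1}=-1,\qquad\Span{u_2,Z}=-4sc,\\
\Span{u_2,u_2}=3c^2-s^2=:\gamma_1,\qquad\Span{Z,Z}=3s^2-c^2=:\gamma_2 .
\end{gathered}
\end{equation}
Thus $\Delta(u_1,u_2,Z)=3$ and $C_\xi(F_0)=0$. By equivariance, every $C_\xi$ vanishes on the $\GL(3)\times\GL(W)$-orbit of $F_0$. The orthogonal complement of $u_1,u_2,Z$ is $\bR R\oplus\Sigma$, where
\[
R=4scQ+\gamma_2X+\gamma_1Y,\qquad\Span{R,R}=-3,
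\]
and $\Sigma$ is positive definite. For $sc\neq0$, set
\begin{equation}\label{eq:nu}
K_\xi=\{(s\,\xi\w u,-c\,\xi\w x\w u):u\in\Sigma\},\qquad\nu(\xi)=\pi(s\,\xi\w R,-c\,\xi\w x\w R).
\end{equation}
Extend these definitions by $\SO(4)$-equivariance and scale invariance.

\begin{lemma}\label{lem:generic}
For $\xi$ in an open, dense, $\SO(4)$-invariant cone, the following hold.
\begin{enumerate}
\item The stabiliser of $F_0|_{\ker\xi}$ in $\GL(6,\bR)$ has dimension $3$, which is the minimum among all pairs on $\bR^6$.
\item The map $\sigma_\xi$ has corank one. For $\xi=cy+sz$, its image is annihilated by $dC_\xi$, extended by zero on $\iota$-anti-invariant pairs.
\item $K_\xi$ is tangent to $\cO$, and $\II(v,v)=|v|^2\nu(\xi)$ for a Euclidean norm on $K_\xi$.
\end{enumerate}
\end{lemma}

We call such covectors \emph{generic}.

\begin{proof}
On $\ker z$ we have
\begin{equation}\label{eq:rho}
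\alpha_0=\rho:=\operatorname{Re}\,(e^1+ie^4)(e^2-ie^3)(w^1+iw^2),\qquad\beta_0=\tfrac32(\omega_3-\tfrac13Y)^2 .
\end{equation}
For any nearby pair on $\bR^6$, the $3$-form has stabiliser algebra $\mathfrak{sl}(3,\mathbb C)$. The $4$-form, viewed as a bivector, consists of a Hermitian form of signature $(2,1)$ and a $(2,0)$-part in $\mathbb C^3$. Non-zero vectors have $3$-dimensional stabilisers in $\SU(2,1)$, so the minimal dimension is $3$. If the $(2,0)$-part vanishes, so does the contraction of the bivector with the $3$-form. For $F_0|_{\ker\xi}$ this contraction has a component proportional to $\Span{u_2,Z}=-4sc$. Hence (1) holds for small $c\neq0$, and then generically by analyticity.

The cokernel of $\sigma_\xi$ is the cokernel of the restriction map from $T_{F_0}\cO$ to the $35$-dimensional space of pairs on $\ker\xi$. As $\SO(4)$ has cohomogeneity one on unit covectors, the image is spanned by the $33$-dimensional tangent space to the $\GL(6)$-orbit and by the variation of $(c,s)$. This variation is $\iota$-invariant and changes the $\GL(2)\times\GL(W)$-invariant ratio $\gamma_1:\gamma_2$ to first order, so the rank is $34$. The functional $dC_\xi$ annihilates $T_{F_0}\cO$ and $\xi\w\cU$. It is non-zero because $\partial C_\xi/\partial\Span{u_2,Z}=-32sc$. This proves (2).

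The identity component of the stabiliser of $u_1,u_2,Z$ in $\SL(W)$ acts on $\bR R\oplus\Sigma$ as $\SO_0(2,1)$. By \eqref{eq:split}, $F_0$ is the sum of a fixed pair and $\frac43(s\,\xi\w R,-c\,\xi\w x\w R)$. Its orbit is therefore one sheet of a hyperboloid, with tangent plane $K_\xi$, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:span}
As $\xi$ ranges over any dense set of generic covectors, the convex cone generated by the vectors $\nu(\xi)$ is $\cN_0$.
\end{lemma}

\begin{proof}
Take $\xi=cy+sz$. The vector $\nu(\xi)$ is fixed by the group $\mathrm O(2)$ generated by $S^1$ and the change of sign of $e^3,e^4,w^2,w^3$. This group fixes no line in $\cY$ pointwise, and exactly one in $\bR^4$. In particular $\nu(\xi)\in\cN_0$. We examine each isotypic component.

The $\SO(4)$-invariant pairs have the basis $\sum\omega_iw^i$, $w^{123}$, $\sum\omega_iw^{jk}$, $e^{1234}$, where $ijk$ is cyclic. In this basis the pair defining $\nu(\xi)$ projects to
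\[
s^2\gamma_1(\tfrac12,1,0,0)+c^2\gamma_2(0,0,-\tfrac12,1).
\]
The two vectors here are independent modulo the invariant tangent vectors $(2,0,-2,-12)$ and $(1,-9,-2,0)$. The curve $(s^2\gamma_1,c^2\gamma_2)$ passes through $(0,-1)$, $(\frac12,\frac12)$ and $(-1,0)$. So the projections of the $\nu(\xi)$ generate $2\bR$ as a convex cone.

As $s\to0$, $\nu(\xi)$ tends to $\pi(0,3e^{14}w^{12}-e^{1234})$. This has non-zero components in $S^2_0\bR^3$ and $\Lambda^2_+\otimes\bR^3$.

For $2\bR^4$, let $u_y,u_z\in\Lambda^2W$ be the coefficients of $y,z$ in $\alpha$, and let $Z_y,Z_z$ be those of $zx,xy$ in $\beta$. Consider the map
\[
\bigl(\Span{u_y,u_z},\Span{u_y,Z_z},\Span{u_z,Z_y},\Span{Z_y,Z_z}\bigr)
\]
on $\iota$-invariant pairs. It is odd under $-1\in\SO(4)$, and $2\bR^4$ is the odd part of $\cN$. Its differential sends the $\iota$-invariant part of $T_{F_0}\cO$ to the span of $(3,4,0,1)$ and $(1,0,4,3)$. It sends the pair in \eqref{eq:nu} to $8sc(-s^2,-c^2,s^2,c^2)$. Together these vectors span $\bR^4$. Hence the odd parts of the $\nu(cy+sz)$ span the plane fixed by $\mathrm O(2)$ in $2\bR^4$, which generates this module.

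Thus the $\nu(\xi)$ span $\cN_0$ linearly. Suppose a linear functional on $\cN_0$ is non-negative on them. Its $\SO(4)$-average vanishes, by the second paragraph. So it has mean zero on each orbit of vectors $\nu(\xi)$, and therefore vanishes on them all. It is then zero, which proves the lemma.
\end{proof}

\section{An explicit regular structure}\label{sec:model}

Section \ref{sec:symbol} exhibits two defects: the cokernel of $\sigma_\xi$, and the summand $\cY$. Each of them is coupled to the first derivatives of the structure.

Let $F$ be an $\SO(4)$-structure, not necessarily harmonic. Let $\varphi$ be a function with generic differential $\xi$, and let $\lambda$ be the projection of $\cN$ to the cokernel of $\sigma_\xi$. Since $\sigma$ has constant rank near $\xi$, differentiation shows that $\lambda\sigma_\zeta$ vanishes on $\ker\sigma_\xi$ for every covector $\zeta$. It follows that
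\[
r_\varphi(\xi\w\eta)=\lambda\pi(d\eta)
\]
defines a bundle map $r_\varphi$ from $K_\xi$ to this cokernel. It does not depend on the choice of $\eta$, because $d\xi=0$. It depends only on the $1$-jet of $F$ and the $2$-jet of $\varphi$. We call $\varphi$ \emph{admissible} at the points where $r_\varphi\neq0$.

Next, let $\pi_\cY$ be the projection to $\cY$, and put
\[
\cA=\{\eta\in\cU:\pi_\cY(\zeta\w\eta)=0\text{ for all }\zeta\}.
\]
Then $T\eta=\pi_\cY(d\eta)$ defines a bundle map $T\colon\cA\to\cY$.

We say that $F$ is \emph{regular} at a point if $T$ is onto there, and the vectors $\nu(d\varphi)$ with $\varphi$ admissible generate $\cN_0$ as a convex cone. This is an open condition on the $1$-jet of $F$. It fails where the intrinsic torsion vanishes, since $T=0$ at such points.

To find an example, set $(f^1,f^2,f^3)=(e^3,-e^2,-e^1)$ and
\[
p^j=\sqrt3w^j+f^j,\qquad q^j=\sqrt3w^j-f^j .
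\]
Write $*p^1=p^{23}$, and so on. Then $\omega_j=yf^j-*f^j$, and
\begin{gather*}
2\sqrt3\,\alpha_0=y\w\textstyle\sum p^jq^j-p^{123}-q^{123},\\
\beta_0=\textstyle\sum *f^j\w*w^j-\tfrac12y\w(p^{123}-q^{123})-\tfrac83y\w D,
\end{gather*}
where $D=\frac18\sum(p^j\w*q^j-q^j\w*p^j)$. Let $\SL(3,\bR)$ fix $y$, and act on the $p^j$ in the standard way and on the $q^j$ dually. It fixes $\alpha_0$ and the first two terms of $\beta_0$. Its subgroup $\SO(3)$ lies in $\SO(4)$. With $h=gg^t$, we have
\begin{equation}\label{eq:gD}
8\,gD=\textstyle\sum h_{ij}\,p^i\w*q^j-\sum(h^{-1})_{ij}\,q^i\w*p^j .
\end{equation}

Given $\kappa>1$, choose $g_1=\diag(e^r,1,e^{-r})$ with $1+2\cosh2r=3\kappa$. Let $\varrho_t\in\SO(3)$ be the rotation through $2t$ about the axis $(1,1,1)$. Take a coordinate $t$ on $\bR^7$ with $dt=y$, and define
\[
F_*=\varrho_t\,g_1F_0 .
\]
Only the multiple of $dt$ varies, and it depends only on $t$. So $F_*$ is harmonic. Averaging a diagonal matrix under conjugation by $\varrho_t$ gives a scalar matrix. By \eqref{eq:gD}, the mean of $\varrho_tg_1D$ is therefore $\kappa D$, and the mean of $F_*$ is
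\begin{equation}\label{eq:mean}
m_\kappa=\bigl(\alpha_0,\ \beta_0-\tfrac83(\kappa-1)\,y\w D\bigr).
\end{equation}

\begin{proposition}\label{prop:regular}
The harmonic structure $F_*$ is regular.
\end{proposition}

\begin{proof}
In adapted linear coordinates, $F_*$ has the same $1$-jet as $F(t)=\exp(tA)F_0$, where $A$ is the symmetric part of $g_1^{-1}\dot\varrho_0g_1$. This matrix has zero diagonal and non-zero off-diagonal entries, so it is invertible. After a rotation, we may assume $A=\diag(a_1,a_2,a_3)$ with $a_1\neq a_2$ and all $a_j\neq0$. In particular $A$ commutes with $\iota$.

Let $\varphi$ be linear with generic differential $\xi=cy+sz$. Choose an $\iota$-invariant $\eta(t)$ with $\xi\w\eta(t)\in K_\xi$ at $F(t)$, and with $\eta(0)=(su,-c\,x\w u)$ for some $u\in\Sigma$. At $F(t)$, the functional $dC_{\xi+\epsilon y}$ annihilates both $\xi\w\eta$ and $(\xi+\epsilon y)\w\eta$. So it annihilates $y\w\eta$, and by continuity this also holds for $\epsilon=0$. Differentiating in $t$ gives
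\[
dC_\xi(d\eta)=-d^2C_\xi(AF_0,\,y\w\eta).
\]
Only the weight two part of $AF_0$ contributes. It is $(0,xy\w u')$ for some $u'\in\Sigma$, and $u'\neq0$ because $a_1\neq a_2$. The two arguments change $(u_2,Z)$ by $(0,su')$ and $(s^2u,csu)$. From \eqref{eq:C} and \eqref{eq:gram},
\[
dC_\xi(d\eta)=\bigl(32sc\cdot s^3+(4\gamma_1+12)\cdot2cs^2\bigr)\Span{u,u'}=48cs^2\Span{u,u'}.
\]
Hence $\varphi$ is admissible. By analyticity along the $\SO(4)$-orbits, a dense set of linear functions is admissible, and Lemma \ref{lem:span} applies.

It remains to study $T$. Let $B\in\so(3)$ act on the $w^j$ alone, and set
\[
\mu_B(\alpha',\beta')=B\alpha_0\w\beta'-\alpha'\w B\beta_0 .
\]
For $S\in\gl(7)$, the Leibniz rule gives
\[
\mu_B(SF_0)=[B,S]\alpha_0\w\beta_0+(\operatorname{tr}S)B\alpha_0\w\beta_0 .
\]
This vanishes, because the invariant functional $S\mapsto S\alpha_0\w\beta_0$ is a combination of the traces on $\bR^4$ and $\bR^3$. So the $\mu_B$ span $\cY^*$. For a section $\eta=(\eta_2,\eta_3)$ of $\cA$ we have $B\alpha\w\eta_3+\eta_2\w B\beta=0$, and hence
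\[
\mu_B(d\eta)=d(B\alpha)\w\eta_3+\eta_2\w d(B\beta).
\]
Thus $\mu_B$ annihilates the image of $T$ only if $y\w ABF_0$ is a sum of terms $\zeta\w B'F_0$.

Suppose this is so. The pair $y\w ABF_0$ is even under $-1\in\SO(4)$, so we may take every $\zeta$ in $\Span{w^1,w^2,w^3}$. The sum then lies in $\Span{\omega_1,\omega_2,\omega_3}\otimes\Lambda^*\Span{w^1,w^2,w^3}$, which contains no non-zero multiple of $y$. So $A$ annihilates
\[
B\beta_0|_{\ker y}=\textstyle\sum B_j\,p^jq^j\w(*p^j-*q^j),
\]
where the $B_j$ are linear coordinates on $\so(3)$. As $A$ acts on $*p^j$ and $*q^j$ by $\mp a_j\neq0$, we conclude that $B=0$.
\end{proof}

\section{From approximate to exact solutions}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Fix $\kappa>1$. There are $\ell\in\mathbb N$ and $\delta>0$ with the following property. Let $G_0$ be a smooth closed pair on a closed $7$-manifold. Suppose every point is the centre of a chart, defined on the unit ball, in which $\|G_0-F_*\|_{C^\ell}<\delta$. Then $G_0$ is cohomologous to a smooth regular harmonic $\SO(4)$-structure. This structure is homotopic to the pointwise projection of $G_0$ to $\cO$.
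\end{theorem}

We first fix some uniform data. The projection of $G_0$ to $\cO$, along the normal spaces, defines a metric. In the given charts it is $C^\ell$-close to the metric of $F_*$, so the transition maps have uniform $C^\ell$ bounds. Choose finitely many linear functions which witness the regularity of $F_*$ on a small ball about the origin. Cover the manifold by correspondingly small balls centred on a net. By volume comparison, these balls fall into a bounded number of disjoint families.

We obtain cut-off functions $\chi_1,\dots,\chi_J$, each supported in a disjoint union of balls, and functions $\varphi_j$ on those balls. The number $J$ depends only on $F_*$. For every structure $F$ within a fixed small $C^1$-distance of $G_0$, the following hold with uniform bounds:
\begin{itemize}
\item $T$ has a right inverse;
\item $\varphi_j$ is admissible on the support of $\chi_j$;
\item at each point, the vectors $\nu_j=\nu(d\varphi_j)$ with $\chi_j=1$ generate $\cN_0$ as a convex cone.
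\end{itemize}

For a large parameter $\mu$, write $u=O(\tau)$ if $\|u\|_{C^m}\leqslant C_m\mu^m\tau$ for all $m$.

\begin{lemma}\label{lem:step}
Let $k\geqslant5J+5$, $M>0$ and $\epsilon=\mu^{-k}$. Let $G=F+e$, where $F$ is a structure as above, $\partial F=O(1)$ and $e=O(\epsilon^2\mu^{-3})$. If $\mu$ is large enough, there is a section $\eta$ of $\cU$ with
\[
\|\eta\|_{C^m}\leqslant C'_m\,\epsilon\mu^{5Jm},\qquad\dist(G+d\eta,\cO)\leqslant\mu^{-M}.
\]
Each $C'_m$, and the threshold for $\mu$, depends only on $k$, $M$ and finitely many of the bounds on the data.
\end{lemma}

\begin{proof}
Put $\theta_j=\mu^{5j}\varphi_j$. We work with finite sums $u=\sum_nu_ne^{in\cdot\theta}$ over $n\in\mathbb Z^J$, where $u_n$ is supported in $\operatorname{supp}\chi_j$ whenever $n_j\neq0$. For such sums the notation $O(\tau)$ refers to the coefficients, and $\bar u$ denotes $u_0$. The number of operations below, and so the set of indices $n$, will be bounded independently of $\mu$. An error is \emph{negligible} if it is $O(\mu^{-M'})$, where $M'$ can be chosen as large as we wish.

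\emph{The linear equation.} Let $n\neq0$, let $j$ be the last index with $n_j\neq0$, and put $L=\mu^{5j}$. The function $\psi=n\cdot\theta/L$ is $C^2$-close to $n_j\varphi_j$, so it is admissible on the relevant support. We have
\[
\pi\,d\bigl(e^{iL\psi}\eta/iL\bigr)=e^{iL\psi}\mathcal L\eta,\qquad\mathcal L\eta=\sigma_{d\psi}\eta+(iL)^{-1}\pi\,d\eta .
\]
Given a section $f=O(1)$ of $\cN$, choose $\eta'=O(1)$ with $d\psi\w\eta'\in K_{d\psi}$ and $r_\psi(d\psi\w\eta')=\lambda f$. Then $f-\pi\,d\eta'=\sigma_{d\psi}\eta''$ for some $\eta''=O(\mu)$. Hence
\[
\mathcal L(iL\eta'+\eta'')=f+O(\mu^2/L).
\]
Since $L\geqslant\mu^5$, iteration solves $\mathcal L\eta=f$ up to a negligible error, with $\eta=O(L)$ and without enlarging supports. In particular:
\begin{equation}\label{eq:linear}
\parbox{.85\textwidth}{if $u=O(\tau)$ and $\bar u=0$, there is an exact pair $v=O(\tau\mu^{5J})$, with primitive $O(\tau)$, such that $\pi v-u$ is negligible.}
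\end{equation}

As $K_{d\varphi_j}$ is a plane, there is a unit section $v_j=d\varphi_j\w\eta_j$ of $\ker r_{\varphi_j}$. For a function $h=O(1)$ supported in $\operatorname{supp}\chi_j$, the error $\mathcal L(h\eta_j)$ is $O(\mu/L)$ and lies in the image of $\sigma_{d\varphi_j}$. Removing it algebraically leaves $O(\mu^2/L^2)$, to which the previous paragraph applies. Taking real parts, we get exact pairs
\[
W_j(h)=hv_j\cos\theta_j+O(\mu^{-3}),
\]
linear in $h$, with $\pi W_j(h)$ negligible.

\emph{The non-linear equation.} Near $F$, the orbit is a graph over its tangent space. So the condition $F+v\in\cO$ takes the form $\Phi(v)=0$, where $\Phi(v)=\pi v-\frac12\II(v,v)+\cdots$. All our corrections will be $O(\epsilon)$. We may therefore replace $\Phi$ by a Taylor polynomial of sufficiently high degree.

There are functions $a_j=O(1)$, bounded below by a positive constant, with $\sum\chi_j^2a_j^2\nu_j=0$. Indeed, take $a_j^2=\exp l(\nu_j)$, where $l\in\cN_0^*$ minimises $\sum\chi_j^2\exp l(\nu_j)$ at each point. Start with $v=\sum W_j(\epsilon\chi_ja_j)$ and put $u=\Phi(e+v)$. Then $u=O(\epsilon^2)$, and Lemma \ref{lem:generic}(3) gives
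\[
\bar u=-\tfrac14\epsilon^2\textstyle\sum\chi_j^2a_j^2\nu_j+O(\epsilon^2\mu^{-3})=O(\epsilon^2\mu^{-3}).
\]
Remove $u-\bar u$ by \eqref{eq:linear}. Since $\epsilon\mu^{5J}\leqslant\mu^{-5}$, we arrive at
\begin{equation}\label{eq:state}
\begin{gathered}
v=\textstyle\sum W_j(h_j)+O(\epsilon^2\mu^{5J}),\qquad h_j=\epsilon\chi_j\bigl(a_j+O(\mu^{-2})\bigr),\\
u=\Phi(e+v)=O(\epsilon^2\tau),
\end{gathered}
\end{equation}
with $\tau=\mu^{-3}$. Given \eqref{eq:state} for some $\tau\leqslant\mu^{-3}$, make three corrections in turn.
\begin{enumerate}
\item Subtract $d(T^{-1}\pi_\cY\bar u)$ from $v$. Now $u=O(\epsilon^2\tau\mu)$ and $\pi_\cY\bar u=O(\epsilon^3\tau\mu)$.
\item Add $h_j'=\chi_jO(\epsilon\tau\mu)$ to $h_j$, chosen so that $\frac12\epsilon\sum\chi_ja_jh_j'\nu_j$ is the $\cN_0$-component of $\bar u$. This is possible because the $\chi_j^2\nu_j$ span $\cN_0$ uniformly. Now $\bar u=O(\epsilon^2\tau\mu^{-1})$, and still $u=O(\epsilon^2\tau\mu)$.
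\item Remove $u-\bar u$ by \eqref{eq:linear}. This changes the non-linear terms by $O(\epsilon^3\tau\mu^{5J+1})$.
\end{enumerate}
The result is \eqref{eq:state} with $\tau/\mu$ in place of $\tau$. Finitely many repetitions give the required distance. The primitive $\eta$ of $v$ has coefficients $O(\epsilon)$ and frequencies at most a constant times $\mu^{5J}$, which gives its estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $k_0=10J+5$. Say that $G=G_0+d\gamma$ has \emph{level} $(\mu,k)$ if $\|\gamma\|_{C^2}$ is less than a fixed small constant, $\partial^2\gamma=O(1)$, and $\dist(G,\cO)\leqslant\mu^{-5k}$. The constants in $O(1)$ will be the same throughout the iteration.

Suppose $G$ has level $(\mu,k)$ with $k\geqslant k_0$. Let $F$ be its projection to $\cO$, and put $e=G-F$. Interpolation between $e=O(1)$ and the $C^0$ bound gives $e=O(\mu^{-5k/2})$. So, once $\mu$ exceeds a threshold $\mu(k)$, Lemma \ref{lem:step} gives $\eta$ for $M=5(k+1)(5J+1)+1$.

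Let $\mu'=\mu^{5J+1}$, and let $\eta^\flat$ be obtained from $\eta$ by Nash's smoothing operator at frequency $\mu'$. After increasing $\mu(k)$, the usual smoothing estimates give
\[
\|\eta-\eta^\flat\|_{C^1}\leqslant C''_m\mu^{5J-m},\qquad\|\eta^\flat\|_{C^m}\leqslant c_m\,\mu^{1-k}(\mu')^m
\]
for all $m$, where $c_m$ depends only on the atlas. In particular $\|\eta^\flat\|_{C^{m+2}}\leqslant c_{m+2}\mu^{-1}(\mu')^m$. These bounds are summable along the iteration. Hence $G+d\eta^\flat$ has level $(\mu',k+1)$, and so also level $(\mu',k)$, with constants independent of the step.

The threshold $\mu(k_0)$ involves only finitely many bounds on $G_0$ and the atlas. If $\ell$ is large, it therefore depends only on $F_*$. Fix $\mu_0$ above it, and large enough for the sum of the $C^2$ bounds to be small. Then choose $\delta$ so that $G_0$ has level $(\mu_0,k_0)$. Iterate, replacing $k$ by $k+1$ whenever the current $\mu$ exceeds $\mu(k+1)$. These later thresholds may depend on $G_0$, but they are finite, so $k\to\infty$. The sum of the $\eta^\flat$ thus converges in every $C^m$. The limit of the pairs $G$ is smooth, closed, and lies in $\cO$. It is $C^1$-close to $G_0$, which gives the remaining assertions.
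\end{proof}

\section{Construction of approximate solutions}\label{sec:convex}

From now on $N$ is closed and connected. A \emph{coframe} is a global field of isomorphisms $E\colon(\bR^7)^*\to T^*_xN$. For $m\in\cV$, say that $(a,b)$ is \emph{$\delta$-modelled on $m$} if there are a coframe $E$ and a smooth closed pair $G$ representing $(a,b)$ such that $|E^{-1}G-m|<\delta$. A continuous coframe suffices here, since it can be smoothed.

We shall use the basic lemma of convex integration \cite[\S2.4]{Gr}. It says that an interior point of the convex hull of a path-connected set is the mean of a path in that set, with prescribed initial point.

\subsection{Oscillating forms}

\begin{lemma}\label{lem:phases}
For any smooth $1$-form $\xi$ and $\epsilon>0$, there are smooth functions $\chi_1,\chi_2,\varphi_1,\varphi_2$ with $\chi_1^2+\chi_2^2=1$ and $|d\varphi_i-\xi|<\epsilon$ on the support of $\chi_i$.
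\end{lemma}

\begin{proof}
Triangulate $N$ so finely that, near each simplex, $\xi$ is within $\epsilon$ of an exact form. The holonomic approximation theorem \cite[Theorem 3.1.1]{EM} gives a diffeomorphism $h$, arbitrarily $C^0$-close to the identity, and a function $\varphi_1$ with $|d\varphi_1-\xi|<\epsilon$ near the image of the $6$-skeleton. The images of the open $7$-simplices are small and disjoint, and $\varphi_2$ can be chosen on each separately.
\end{proof}

Such data define maps $u_n=(\chi_1e^{in\varphi_1},\chi_2e^{in\varphi_2})\colon N\to S^3$. Write $\partial_\theta$ for the generator of the Hopf action on $S^3$.

\begin{lemma}\label{lem:osc}
Let $\xi$ be a continuous $1$-form, and let $\eta(x,t)$, $t\in[0,1]$, be a continuous family of forms with mean $\bar\eta(x)$. There are continuous functions $t\colon N\to[0,1]$ for which $\xi\w(\eta(x,t(x))-\bar\eta(x))$ is arbitrarily $C^0$-close to a smooth exact form.
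\end{lemma}

\begin{proof}
The function $\operatorname{Re}(z_1+z_2^2)$ is analytic and non-constant on each Hopf fibre. Compose it with its fibrewise distribution function. This gives a continuous map $\tau\colon S^3\to[0,1]$ that is uniformly distributed on each fibre. Then $\eta(x,\tau(u))-\bar\eta(x)$ has fibrewise mean zero, so it is uniformly approximated by $\partial_\theta\gamma(x,u)$ with $\gamma$ smooth. Apply Lemma \ref{lem:phases} to a smoothing of $\xi$. For $\epsilon$ small and $n$ large, $n^{-1}d(\gamma(x,u_n))$ is close to $\xi\w\partial_\theta\gamma(x,u_n)$. Take $t=\tau\circ u_n$.
\end{proof}

We call $m'\in\cV$ a \emph{mean} of $m$ if $m'=\int_0^1g(t)m\,dt$ for a path $g$ in $\GL(7,\bR)$ such that $g(t)m$ has constant restriction to some hyperplane. Constant paths are allowed. Replacing $E$ by $Eg(t(x))$ and using Lemma \ref{lem:osc}, we obtain:

\begin{corollary}\label{cor:mean}
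Let $m'$ be an iterated mean of $m$. For every $\delta>0$ there is $\delta'>0$ such that classes which are $\delta'$-modelled on $m'$ are $\delta$-modelled on $m$.
\end{corollary}

\begin{proposition}\label{prop:last}
For each $\kappa>1$ there is $\delta>0$ with the following property. If $(a,b)$ is $\delta$-modelled on $m_\kappa$, then it is represented by a regular harmonic structure with a global adapted coframe.
\end{proposition}

\begin{proof}
Identify $S^3$ with the double cover of $\SO(3)$, in such a way that the Hopf action covers right multiplication by $\varrho_t$. By \eqref{eq:mean}, the map $u\mapsto ug_1F_0$ has mean $m_\kappa$ on each fibre. So $ug_1F_0=m_\kappa+y\w\partial_\theta\gamma(u)$ for a fixed smooth $\gamma\colon S^3\to\cU$.

Let $G$ and $E$ be given. Apply Lemma \ref{lem:phases} to $\xi=Ey$, with accuracy $\delta$ measured in the coframe $E$. Put
\[
(\alpha_n,\beta_n)=G+n^{-1}d\bigl(E\gamma(u_n)\bigr),\qquad G_0=(n^3\alpha_n,n^4\beta_n).
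\]
About any point, take coordinates adapted to $E$ and dilate them by the factor $n$. As $n\to\infty$, the data $G,E,\chi_i,d\varphi_i$ become constant on the unit ball, in $C^\ell$ and uniformly in the centre. Thus $G_0$ is within $C\delta+o(1)$ of $u\varrho_tg_1F_0$ in $C^\ell$, where $u$ is the value of $u_n$ at the centre. The constant $C$ depends only on $\gamma$ and $\ell$. After rotating the chart by $u$, Theorem \ref{thm:exact} applies. Rescaling its output gives the classes $(a,b)$. The structure is homotopic to the one defined by the coframe $Eu_ng_1$, so it has a global adapted coframe.
\end{proof}

\subsection{Decomposable forms}

\begin{proposition}\label{prop:simple}
Let $N$ be parallelisable and $a\cup b\neq0$. For every $\delta>0$ there is $c>0$ such that $(a,cb)$ is $\delta$-modelled on $(w^{123},e^{1234})$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{Ma}, every $\mathrm G_2^*$ $3$-form is homotopic, through such forms, to a closed one in any given class. Lifting the homotopy, we find a coframe $E$ such that $\alpha=E\alpha_0$ is closed and represents $a$. The map $\alpha\w\colon\Lambda^3\to\Lambda^6$ is onto, so every exact $7$-form can be written as $\alpha\w d\eta$. Hence $b$ has a representative $\beta_1$ for which $\alpha\w\beta_1$ is a volume form.

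Use this volume form to identify $4$-forms with trivectors, so that $\alpha(\beta_1)=1$. Multiples of a covector $\xi$ correspond to $\Lambda^3\ker\xi$. Let $\cZ$ be the bundle of decomposable trivectors $v$ with $\alpha(v)=1$. It has a section $v_0$ proportional to $Ee^{1234}$. We shall deform $v_0$ to a section of $\cZ$ that is arbitrarily close to a representative of $b$, and is bounded independently of the accuracy.

\emph{Step 1.} For a hyperplane $H\subset T_xN$, each path component of $\cZ\cap\Lambda^3H$ has convex hull $\{v\in\Lambda^3H:\alpha(v)=1\}$. To see this, note that two nearby points of a component are joined by three straight lines contained in it, obtained by changing one factor at a time. A linear functional bounded above on the component is therefore constant on it. It then agrees with a multiple of $\alpha$ on an open set of decomposable trivectors, hence on $\Lambda^3H$.

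\emph{Step 2.} Near each point choose coordinates in which $\alpha(\partial_I)\neq0$ for all triples $I$. The kernel of $\alpha$ is spanned by the differences $\partial_I/\alpha(\partial_I)-\partial_{I'}/\alpha(\partial_{I'})$ with $|I\cap I'|=2$. These are decomposable and tangent to coordinate hyperplanes. So $\beta_1-v_0$ is a finite sum of terms $fV$, where $V$ is such a difference and $f\geqslant0$ is continuous with compact support in the chart.

It now suffices to prove the following for one such term. Given a continuous section $v$ of $\cZ$, there is a homotopic section $v'$ with $v'-v-fV$ arbitrarily close to an exact form, and with $\sup|v'|$ bounded in terms of $\sup|v|$ and $fV$ alone.

\emph{Step 3.} Take a partition of unity $\rho_1,\dots,\rho_8$, each $\rho_i$ supported in a disjoint union of very small compact sets. Take bump functions $0\leqslant k_i\leqslant9$ on $[0,1]$, with disjoint supports and integral one. By Lemma \ref{lem:osc}, we may replace $f$ by $f'=f\sum\rho_ik_i(t(x))$. Then $0\leqslant f'\leqslant C:=9\max f$, and $f'$ is supported in a disjoint union of very small compact sets.

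Pick a point $x_0$ in one of these sets. The $3$-planes $v(x_0)$ and $V(x_0)$ lie in a common hyperplane $H$, because $3+3<7$. By Step 1, there is a path $\gamma$ in $\cZ\cap\Lambda^3H$ starting at $v(x_0)$, with mean $v(x_0)+CV(x_0)$. Paths whose means surround a given point persist under small changes of the data. So, by compactness, $\gamma$ can be bounded in terms of $\sup|v|$ and $fV$. For $0\leqslant s\leqslant C$ and small $\epsilon>0$, put
\[
\gamma_s(t)=\gamma\Bigl(\frac{\max(0,\,s-C(1-t))}{\max(s,\epsilon)}\Bigr).
\]
Then $\gamma_0$ is constant, and the mean of $\gamma_s$ is within a constant times $\epsilon$ of $v(x_0)+sV(x_0)$.

For $x$ in the small set, move $\gamma_{f'(x)}$ by a linear map near the identity taking $v(x_0)$ to $v(x)$. Normalise it to lie in $\cZ$, and call the result $v(x,t)$. Where $f'=0$ it equals $v(x)$. If the partition is fine enough, $v(x,t)-v(x)$ is uniformly close to $\gamma_{f'(x)}(t)-v(x_0)\in\Lambda^3H$. Lemma \ref{lem:osc}, applied on each of the disjoint sets, gives $v'(x)=v(x,t(x))$ as required.

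\emph{Step 4.} We now have a section $v$ of $\cZ$ homotopic to $v_0$, and a representative $\beta$ of $b$ with $|\beta-v|<\epsilon$. The bound on $v$ is independent of $\epsilon$. The plane field of $v$ and its normal bundle are trivial. So there is a coframe, bounded with its inverse independently of $\epsilon$, in which $v=e^{1234}$ and $\alpha\equiv w^{123}$ modulo the $e^i$. Multiply each $e^i$ by a large constant $L$. In the new coframe, $(\alpha,L^4\beta)$ differs from $(w^{123},e^{1234})$ by at most a constant times $L^{-1}+\epsilon L^3$. Choose $L$ first and then $\epsilon$.
\end{proof}

\subsection{Iterated means}

\begin{lemma}\label{lem:chain}
For $1<\kappa<2$, the pair $(w^{123},e^{1234})$ is an iterated mean of $m_\kappa$.
\end{lemma}

\begin{proof}
The path of section \ref{sec:model}, with parameter $2/\kappa$, shows that $m_2$ is a mean of $m_\kappa$. The $4$-form of $m_2$ is
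\[
-5e^{1234}-(e^{12}+e^{34})w^{23}-(e^{13}+e^{42})w^{31}+(e^{14}+e^{23})w^{12}.
\]

Apply a hyperbolic rotation with parameter $s$ to $(e^4,\sqrt3w^1)$, and one with parameter $-s$ to $(e^1,\sqrt3w^2)$. This fixes $\alpha_0$, the form $e^{14}-3w^{12}$, and the restriction of $m_2$ to $\ker e^3$. Average over a symmetric interval on which $\cosh2s$ has mean $\frac97$. This multiplies $e^{14}+3w^{12}$ and $e^1w^1+e^4w^2$ by $\frac97$. With $\rho$ as in \eqref{eq:rho}, the resulting mean is
\[
\bigl(\rho+z\w(\omega_3-3Y),\ \tfrac{17}6\omega^2+z\w\gamma\bigr),
\]
where
\[
\omega=\omega_3+\tfrac3{17}Y,\qquad\gamma=(e^{12}+\tfrac97e^{34})w^2-(\tfrac97e^{13}+e^{42})w^1 .
\]

The forms $\rho$ and $\omega$ define an $\SU(3)$-structure on $\ker z$. The form $\gamma$ is orthogonal to $\rho$ and to $\omega_1w^2-\omega_2w^1$, so it has type $(2,1)+(1,2)$. The eigenvalues of $\omega_3-3Y$ relative to $\omega$ are $(1,1,-17)$. The point $(0,0,-15)$ lies strictly between this and $(-5,-5,-5)$, hence in the relative interior of the convex hull of its $\SU(3)$-orbit. So a path in $\SU(3)$ averages $\omega_3-3Y$ to $-\frac{45}{17}Y$. A second mean, over a generic circle in the maximal torus, removes all forms of type $(2,1)+(1,2)$. We are left with
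\[
\bigl(\omega_1w^1+\omega_2w^2-\tfrac{45}{17}w^{123},\ \omega_3w^{12}-\tfrac{17}3e^{1234}\bigr).
\]

Finally, we use circles that act on the $e^i$ alone. One that fixes $\omega_2$ and rotates $\omega_3,\omega_1$ preserves the restriction to $\ker w^1$, and removes the terms in $\omega_1$ and $\omega_3$. One that rotates $\omega_2$ then preserves the restriction to $\ker w^2$, and removes $\omega_2w^2$. The result lies in the orbit of $(w^{123},e^{1234})$.
\end{proof}

Let $\Gamma\subset\SO(3)$ be the group of diagonal matrices. It fixes each $m_\kappa$, and it fixes no non-zero vector of $\cY$.

\begin{lemma}\label{lem:local}
There is a ball $\mathcal B\subset\cV^\Gamma$ about $F_0$ such that every $m\in\mathcal B$ is a limit of pairs of which $F_0$ is an iterated mean.
\end{lemma}

\begin{proof}
Choose finitely many generic $\xi_j$ such that the $\nu(\xi_j)$ generate $\cN_0$ as a convex cone. By Lemma \ref{lem:generic}(1), the stabilisers of $m|_{\ker\xi_j}$ have constant dimension for $m$ near $F_0$. So there are $B_j(m)\in\gl(7)$, smooth in $m$, which annihilate $\xi_j$ and $m|_{\ker\xi_j}$. By Lemma \ref{lem:generic}(3), we can arrange that $\pi(B_j^2F_0)=\nu(\xi_j)$. For $\epsilon\geqslant0$, the pair
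\[
\int_0^1\exp\bigl(2\sqrt\epsilon\cos(2\pi t)B_j\bigr)m\,dt=m+\epsilon B_j^2m+\cdots
\]
is a mean of $m$. It depends smoothly on $(\epsilon,m)$. Take these families of maps, their conjugates under $\Gamma$, and the families $m\mapsto e^{\pm\epsilon S}m$ for $S$ in a basis of $\gl(7)^\Gamma$. Let $\Psi_i^\epsilon$ denote all of them, and let $X_i$ be their derivatives at $\epsilon=0$.

At $F_0$, the $\Gamma$-averages of the $X_i$ generate $\cV^\Gamma$ as a convex cone, because $\cN^\Gamma=\cN_0^\Gamma$. The same then holds on a small ball $\mathcal B\subset\cV^\Gamma$. So the segment from $m\in\mathcal B$ to $F_0$ solves an equation $\dot m=\sum c_i(t)X_i(m)$, with $c_i$ smooth and non-negative. Each $\Psi_i^\epsilon$ is a local diffeomorphism for small $\epsilon$. Start at $F_0$ and apply the inverses of the maps $\Psi_i^{c_i(t)/n}$, for $t=1,1-\frac1n,\dots,\frac1n$. This is a consistent one-step scheme for the equation in reverse time. Its end points converge to $m$ as $n\to\infty$, and $F_0$ is an iterated mean of each of them.
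\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For any $\SO(4)$-structure, $\alpha\w\beta$ is a volume form. So the condition $a\cup b\neq0$ is necessary.

Conversely, assume $a\cup b\neq0$. Fix $\kappa\in(1,2)$ so close to $1$ that $m_\kappa=(\alpha_0,\beta_\kappa)$ lies in the interior of $\mathcal B$. Take $\delta$ from Proposition \ref{prop:last}. By Proposition \ref{prop:simple}, Lemma \ref{lem:chain} and Corollary \ref{cor:mean}, there is $c>0$ such that $(a,cb)$ is $\delta$-modelled on $m_\kappa$. Hence $(a,cb)$ is represented by a regular harmonic structure with a global adapted coframe.

It remains to remove the factor $c$. There is an interval $I$ about $1$ such that $(\alpha_0,\lambda^{-1}\beta_\kappa)\in\mathcal B$ for all $\lambda\in I$. The classes $(a,cb)$ are now modelled exactly on $F_0$. By Lemma \ref{lem:local} and Corollary \ref{cor:mean}, they are modelled on $(\alpha_0,\lambda^{-1}\beta_\kappa)$ to any accuracy. Multiplying the $4$-form by $\lambda$ shows that $(a,\lambda cb)$ is $\delta$-modelled on $m_\kappa$, so Proposition \ref{prop:last} applies again. The interval $I$ does not depend on $c$, so finitely many repetitions reach $(a,b)$.

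The structure obtained is regular, so its intrinsic torsion vanishes nowhere. The last assertion of the theorem follows from Poincar\'e duality. \qed

\subsection{Proof of Corollary \ref{cor:main}}

A compact nilmanifold is parallelisable, and all its Betti numbers are positive \cite{No,Di}. A closed stably parallelisable $7$-manifold is parallelisable \cite{BK}. This covers connected sums of copies of $S^3\times S^4$.

Given a finitely presented group, embed a presentation $2$-complex in $\bR^8$. The boundary of a smooth regular neighbourhood is stably parallelisable and has the given fundamental group. Its connected sum with $S^3\times S^4$ has, in addition, $b_3\neq0$.

In each case Theorem \ref{thm:main} applies. If $\Omega=\alpha\w dt+\beta$ were parallel on the Riemannian product $S^1\times N$, then $\alpha$ and $\beta$ would be parallel. This is impossible, as the intrinsic torsion is non-zero. \qed

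\end{document}
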